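\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{Separation Theorems for the Broadcast Rate\\ and the Lov\'asz Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, one transmission serves several receivers whose side information is described by a graph, and the broadcast rate of the graph is the least number of transmitted bits per message bit. Like the broadcast rate, the Lov\'asz number lies between the independence number and the clique cover number, but it can be computed efficiently. In this paper, the question of whether the broadcast rate is bounded by some function of the Lov\'asz number is answered in the negative. For every $\e>0$, explicit graphs on $n$ vertices are constructed with Lov\'asz number at most $2+\e$ and broadcast rate $n^{\Omega(1/\log\log\log n)}$. The threshold $2$ is sharp. A second family has Lov\'asz number $O(\log n)$ and broadcast rate $\Omega(n^{1/3}/\log n)$. Earlier separations at bounded Lov\'asz number concern linear codes over particular fields, whereas these bounds hold for all codes. The proofs combine the polymatroidal bound with a lifting operation on graphs, which lowers the Lov\'asz number and nearly preserves that bound. The same separations follow for the fractional Haemers bound over all fields at once and for the commuting quantum chromatic number.
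\end{abstract}

\section{Introduction}\label{sec:intro}

Few lower bounds are known for index codes that are allowed to be nonlinear and to act on long messages. As a result, the relation between the broadcast rate $\beta(G)$ of a side information graph $G$ and the classical parameters of $G$ is only partly understood. In this paper, we compare $\beta(G)$ with the Lov\'asz number $\vartheta(G)$. The comparison determines what the standard semidefinite relaxation of clique covering can guarantee about the existence of short index codes.

\subsection{Background}

Index coding was introduced by Birk and Kol \cite{BK}. Bar-Yossef, Birk, Jayram, and Kol \cite{BBJK} identified the optimal scalar linear code length with the minrank of Haemers \cite{Haemers}, and Lubetzky and Stav \cite{LS} showed that nonlinear codes can be much shorter. The broadcast rate, the minrank, and the Lov\'asz number \cite{Lovasz} all lie between the independence number and the clique cover number. The last of the three is the value of a semidefinite program, and Chlamt\'a\v{c} and Haviv \cite{CH} used it to design approximation algorithms for linear index coding. They also showed that $\vartheta(G)$ can be exponential in the binary minrank, and hence far larger than $\beta(G)$.

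The opposite direction asks whether a small Lov\'asz number guarantees a short code. For codes based on clique covering it does not, as shown by Karger, Motwani, and Sudan \cite{KMS} and by Charikar \cite{Charikar}. For linear codes over a fixed prime field $\F_p$, Lubetzky and Stav \cite{LS} found graphs on $n$ vertices whose minrank exceeds $\vartheta$ by a factor $n^{1/2-o(1)}$, and Linz \cite{Linz} raised the factor to $n^{1-\e}$. The work closest to ours is that of Haviv \cite{Haviv}, who constructed, for each prime $p$, graphs with bounded Lov\'asz number and minrank $n^{\Omega(1)}$ over $\F_p$.

These results do not extend to the broadcast rate. The minrank bounds rest on the inequality $\minrk_{\F}(G)\minrk_{\F}(\overline G)\ge n$, whose analogue for $\beta$ is false \cite{LS}. Moreover, the graphs with bounded Lov\'asz number in \cite{Haviv} have broadcast rate $O(\log n)$, attained over a different field; see Example~\ref{ex:lowdim}.

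The main tool that applies to all codes is the polymatroidal bound \cite{BKL11,ABKSW,LSAK}. Using it, Blasiak, Kleinberg, and Lubetzky \cite{BKL11,BKL13} showed that the $j$th lexicographic power of the pentagon has broadcast rate $(5/2)^j$. Its Lov\'asz number is $5^{j/2}$. This gives a ratio $\beta/\vartheta$ of about $n^{0.069}$, but $\beta$ remains below $\vartheta^{1.14}$. To our knowledge, it has been open whether $\beta$ is bounded by a function of $\vartheta$.

\subsection{Contributions}

We show that there is no such function. For every $\e>0$ and all large $n$, there is a graph $G$ on $n$ vertices with
\begin{equation}\label{eq:headline}
\vartheta(G)\le 2+\e,\qquad \beta(G)\ge n^{c/\log\log\log n},
\end{equation}
where $c>0$ depends only on $\e$.

In Section~\ref{sec:lower}, we recall the polymatroidal bound (Proposition~\ref{prop:pm}) and establish our main tool, a lifting theorem (Theorem~\ref{thm:lift}). A lift contains many copies of the vertex set of a base graph. A receiver may know messages in its own copy that it lacks in the base graph. Each such set of messages, however, has many translates that the receiver lacks, and this makes the extra side information almost useless.

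In Section~\ref{sec:constructions}, we specialize the lifting theorem in two ways. The first gives $\vartheta(G)=O(\log n)$ and $\beta(G)=\Omega(n^{1/3}/\log n)$ (Theorem~\ref{thm:third}), which raises the ratio $\beta/\vartheta$ to $n^{1/3-o(1)}$. The second gives a tradeoff between the two parameters (Theorem~\ref{thm:main}). It yields \eqref{eq:headline} (Corollary~\ref{cor:bounded}), as well as a polynomial broadcast rate with $\vartheta(G)\le(\log n)^\gamma$ for any fixed $\gamma>0$ (Corollary~\ref{cor:poly}). We do not obtain a polynomial broadcast rate at constant Lov\'asz number.

In Section~\ref{sec:other}, we transfer the results to rank bounds and quantum colorings. Open questions are collected in Section~\ref{sec:conclusion}.

Logarithms are to base $2$. We write $[m]$ for $\{1,\ldots,m\}$ and $\F_q$ for the field with $q$ elements. A singleton $\{u\}$ is often written as $u$.

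\section{The Model and the Formal Statement of the Problem}\label{sec:model}

Let $G$ be a simple undirected graph on a nonempty set $V$ of $n$ vertices. For each $u\in V$ there is a message $x_u\in\{0,1\}^t$ and a receiver that wants $x_u$ and knows the messages in the neighborhood $A_u$ of $u$. Two vertices \emph{conflict} if they are distinct and nonadjacent. We denote by
\[
B_u=V\setminus(A_u\cup\{u\})
\]
the set of vertices that conflict with $u$. We will always specify a graph by its conflicting pairs.

A $(t,r)$ \emph{index code} consists of
\begin{itemize}
\item an encoder that maps $(x_u,u\in V)$ to a word $y\in\{0,1\}^r$, and
\item for each $u\in V$, a decoder that recovers $x_u$ from $y$ and $(x_v,v\in A_u)$, for all values of the messages.
\end{itemize}
The \emph{broadcast rate} $\beta(G)$ is the infimum of $r/t$ over all index codes. Allowing a vanishing probability of error does not change it \cite{LE}.

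The \emph{Lov\'asz number} $\vartheta(G)$ is the least $k$ for which there are real unit vectors $f$ and $f_u$, $u\in V$, such that $\ip{f_u}{f_v}=0$ whenever $u$ and $v$ conflict, and $\ip{f}{f_u}^2\ge 1/k$ for every $u$. The problem is to determine the values of $k$ for which
\begin{equation}\label{eq:problem}
\sup\{\beta(G):\vartheta(G)\le k\}
\end{equation}
is finite.

\begin{example}\label{ex:two}
The supremum is finite for $k\le 2$. Indeed, after changing signs we may assume that $\ip{f}{f_u}\ge1/\sqrt2$ for all $u$. If $u$ and $v$ conflict, Bessel's inequality forces $f=(f_u+f_v)/\sqrt2$. The nonzero vectors $f_u-f/\sqrt2$ and $f_v-f/\sqrt2$ are then opposite. Hence the conflicts form a bipartite graph, and $V$ is covered by two cliques of $G$. Sending the sum of the messages in each clique gives $\beta(G)\le2$.
\end{example}

\begin{example}\label{ex:lowdim}
Let the vertices be the $s$-subsets of $[D]$, and let two of them conflict when they share exactly $s'<s$ elements. The graphs with bounded Lov\'asz number in \cite{Haviv} have this form, with $D=O(\log n)$. Over $\F_p$ with $p>s$, the matrix with entries $|u\cap v|-s'$ has a nonzero diagonal, vanishes on conflicting pairs, and has rank at most $D+1$. It therefore defines a linear code, and $\beta(G)\le D+1$. Our constructions avoid codes of this kind by using vectors of much higher dimension.
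\end{example}

\section{Lower Bounds on the Broadcast Rate}\label{sec:lower}

\subsection{Preliminaries}

For a set function $g$, we write $g(S\mid T)=g(S\cup T)-g(T)$.

\begin{definition}[Polymatroidal bound]
A function $g:2^V\to\R$ is \emph{admissible} for $G$ if
\begin{align}
&g(\emptyset)=0,\label{ax:zero}\\
&g(S)\le g(T),&& S\subseteq T\subseteq V,\label{ax:mono}\\
&g(S\cup T)+g(S\cap T)\le g(S)+g(T),&& S,T\subseteq V,\label{ax:sub}\\
&g(u\mid B_u)\ge1,&& u\in V.\label{ax:dec}
\end{align}
The \emph{polymatroidal bound} $b(G)$ is the minimum of $g(V)$ over all admissible $g$.
\end{definition}

The function $g(S)=|S|$ is admissible, so this linear program has a minimum, and $1\le b(G)\le n$. The next proposition is due to \cite{BKL11,ABKSW}. We state it in the form that follows from the all-server outer bound of Liu, Sadeghi, Arbabjolfaei, and Kim \cite{LSAK} when there is one server. A proof is included in Appendix~\ref{app:pm}.

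\begin{proposition}\label{prop:pm}
For every graph $G$, $\beta(G)\ge b(G)$.
\end{proposition}

Axioms \eqref{ax:zero}--\eqref{ax:sub} imply that $g(S\mid T)$ is nonnegative, nondecreasing in $S$, and nonincreasing in $T$. Together with the identity $g(S\cup U\mid T)=g(U\mid T)+g(S\mid U\cup T)$, this gives
\begin{align}
g(S\cup U\mid T)&\le g(S\mid T)+g(U\mid T),\label{eq:union}\\
g(S\mid T)&\le g(S\mid U)+g(U\mid T).\label{eq:triangle}
\end{align}

The functions admissible for $G$ form a convex set that is preserved by the automorphisms of $G$. Averaging an optimal function over the automorphism group thus gives an admissible $g$ that has $g(V)=b(G)$ and is invariant under every automorphism. We call such a function a \emph{symmetric optimizer}. Symmetry enters our proofs only through the following form of Han's inequality \cite{Han}.

\begin{lemma}\label{lem:orbit}
Let $g$ be a symmetric optimizer for $G$, and let $\Gamma$ be a finite group acting on $G$ by automorphisms. For every $S\subseteq V$,
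\[
g\Bigl(S\Bigm|\bigcup_{\pi\in\Gamma\setminus\{1\}}\pi S\Bigr)\le\frac{b(G)}{|\Gamma|}.
\]
\end{lemma}

\begin{IEEEproof}
Enumerate $\Gamma$ as $\pi_1,\ldots,\pi_m$. Then
\[
\sum_{j\in[m]}g\Bigl(\pi_jS\Bigm|\bigcup_{i\ne j}\pi_iS\Bigr)
\le\sum_{j\in[m]}g\Bigl(\pi_jS\Bigm|\bigcup_{i<j}\pi_iS\Bigr)
=g\Bigl(\bigcup_{j\in[m]}\pi_jS\Bigr)\le g(V).
\]
By invariance, each of the $m$ terms in the first sum equals the quantity to be bounded.
\end{IEEEproof}

To bound the Lov\'asz number, we use strict vector colorings \cite{KMS}.

\begin{lemma}\label{lem:theta}
Let $E,\rho>0$. Suppose that real vectors $\phi(u)$, $u\in V$, satisfy $\|\phi(u)\|^2\le E$ for every $u$, and $\ip{\phi(u)}{\phi(v)}=-\rho$ whenever $u$ and $v$ conflict. Then $\vartheta(G)\le1+E/\rho$.
\end{lemma}

\begin{IEEEproof}
By giving each vertex one new coordinate of its own, we may assume that $\|\phi(u)\|^2=E$. Take $f=(1,0,\ldots,0)$ and $f_u=(\sqrt\rho,\phi(u))/\sqrt{\rho+E}$.
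\end{IEEEproof}

\subsection{The Lifting Theorem}

Lemma~\ref{lem:theta} requires the same inner product on all conflicting pairs. We now relax this requirement. The vectors are split into blocks, and each conflicting pair may choose which blocks to count.

\begin{definition}[Lifting scheme]\label{def:scheme}
Let $G_0$ be a graph on a vertex set $Z$. A \emph{lifting scheme} for $G_0$ with parameters $E,\rho>0$ consists of
\begin{itemize}
\item a finite set $I$ of blocks and, for each $i\in I$, a map $\psi_i$ from $Z$ to a Euclidean space, such that $\sum_{i\in I}\|\psi_i(z)\|^2\le E$ for all $z\in Z$,
\item a finite vector space $W$ over $\F_q$ with linear forms $\lambda_i:W\to\F_q$, $i\in I$, and
\item a set of directions $\Delta\subseteq W$.
\end{itemize}
For $z,z'\in Z$ and $\delta\in W$, put
\[
P_\delta(z,z')=\sum_{i\in I:\ \lambda_i(\delta)=0}\ip{\psi_i(z)}{\psi_i(z')}.
\]
We require that every conflicting pair $z,z'$ of $G_0$ satisfy $P_\delta(z,z')=-\rho$ for at least one $\delta\in\Delta$.
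\end{definition}

\begin{definition}[Lift]\label{def:lift}
The \emph{lift} of $G_0$ under a lifting scheme is the graph $G$ on $Z\times W$ in which $(z,a)$ and $(z',a')$ conflict if and only if $P_{a'-a}(z,z')=-\rho$.
\end{definition}

This relation is symmetric, and it is irreflexive because $P_0(z,z)\ge0$. The main result of this section is the following.

\begin{theorem}\label{thm:lift}
The lift $G$ of $G_0$ satisfies
\begin{equation}\label{eq:lift}
\vartheta(G)\le1+\frac E\rho,\qquad
\frac1{b(G)}\le\frac1{b(G_0)}+\frac{|\Delta|}{q}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $(e_x,x\in\F_q)$ be an orthonormal basis of $\R^q$, and define
\[
\phi(z,a)=\bigoplus_{i\in I}\psi_i(z)\otimes e_{\lambda_i(a)}.
\]
Then $\|\phi(z,a)\|^2\le E$ and $\ip{\phi(z,a)}{\phi(z',a')}=P_{a'-a}(z,z')$. The first inequality follows from Lemma~\ref{lem:theta}.

For the second inequality, let $g$ be a symmetric optimizer for $G$ and write $R=b(G)$. The additive group of $W$ acts on $G$ by automorphisms, translating the second coordinate. Fix $z\in Z$ and let $u=(z,0)$. For $\delta\in\Delta$, put
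\[
S_\delta=\{z'\in Z:P_\delta(z,z')=-\rho\}.
\]
If $x\in\F_q\setminus\{0\}$, the same forms $\lambda_i$ vanish at $x\delta$ and at $\delta$, so $P_{x\delta}=P_\delta$. Therefore
\[
S_\delta\times\{x\delta\}\subseteq B_u,\qquad x\in\F_q\setminus\{0\}.
\]
Apply Lemma~\ref{lem:orbit} to the set $S_\delta\times\{0\}$ and the additive group of $\F_q$, with $x$ acting as translation by $x\delta$. We obtain
\begin{equation}\label{eq:onedirection}
g(S_\delta\times\{0\}\mid B_u)
\le g\Bigl(S_\delta\times\{0\}\Bigm|\bigcup_{x\ne0}S_\delta\times\{x\delta\}\Bigr)\le\frac Rq.
\end{equation}

Let $B^0_z$ be the set of vertices that conflict with $z$ in $G_0$. By Definition~\ref{def:scheme}, $B^0_z\subseteq\bigcup_{\delta\in\Delta}S_\delta$. Hence \eqref{eq:union} and \eqref{eq:onedirection} give $g(B^0_z\times\{0\}\mid B_u)\le|\Delta|R/q$. By \eqref{ax:dec} and \eqref{eq:triangle},
\begin{equation}\label{eq:descend}
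1\le g(u\mid B_u)\le g(u\mid B^0_z\times\{0\})+\frac{|\Delta|R}{q}.
\end{equation}

Put $\nu=1-|\Delta|R/q$. If $\nu\le0$, then $1/R\le|\Delta|/q$ and we are done. Otherwise, define $g_0(S)=g(S\times\{0\})/\nu$ for $S\subseteq Z$. This function inherits \eqref{ax:zero}--\eqref{ax:sub} from $g$. Since \eqref{eq:descend} holds for every $z$, it also satisfies \eqref{ax:dec} for $G_0$. Thus $b(G_0)\le g_0(Z)\le R/\nu$, that is,
\[
\frac1R-\frac{|\Delta|}q=\frac\nu R\le\frac1{b(G_0)}.
\]
This proves \eqref{eq:lift}.
\end{IEEEproof}

\begin{remark}\label{rem:cost}
By \eqref{eq:lift}, the lift retains half of the polymatroidal bound once $q\ge|\Delta|\,b(G_0)$. It has $|Z|\,q^{\dim W}$ vertices. A good scheme must therefore keep both $E/\rho$ and $\dim W$ small. The constructions below trade one of these quantities against the other.
\end{remark}

\section{Graphs with Small Lov\'asz Number and Large Broadcast Rate}\label{sec:constructions}

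\subsection{Lifts Based on Problems without Side Information}

We first take a base graph in which all pairs of vertices conflict. For such a graph and any admissible $g$, the chain rule and \eqref{ax:dec} give $g(Z)\ge\sum_{z}g(z\mid Z\setminus\{z\})\ge|Z|$. Hence $b(G_0)=|Z|$.

\begin{example}
Let $Z=\{-1,1\}^2$ and $W=\F_q^2$. For $i=1,2$, set $\psi_i(z)=z_i$ and $\lambda_i(a)=a_i$, and let $\Delta=\{(0,1),(1,0)\}$. This is a lifting scheme with $E=2$ and $\rho=1$. The lift places four messages in each cell of a $q\times q$ grid. Two messages in different cells of one row conflict if their first signs differ. Two messages in different cells of one column conflict if their second signs differ. There are no other conflicts, so each receiver knows the other three messages of its cell. Nevertheless, Theorem~\ref{thm:lift} gives $\beta(G)\ge4q/(q+8)$, which approaches the rate of four messages without side information. At the same time, $\vartheta(G)\le3$.
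\end{example}

The same plane can accommodate many directions, which leads to an exponential gap.

\begin{theorem}\label{thm:third}
For every integer $s\ge1$, there is a graph $G$ on $n=8^s$ vertices with
\[
\vartheta(G)\le 1+\tfrac13\log n,\qquad
\beta(G)\ge b(G)\ge\frac{n^{1/3}}{1+\tfrac13\log n}.
\]
\end{theorem}

\begin{IEEEproof}
Let $G_0$ be the graph on $Z=\{-1,1\}^s$ in which all pairs conflict. Let $q=2^s$ and $W=\F_q^2$, and choose distinct $\xi_1,\ldots,\xi_s\in\F_q$. For $i\in[s]$, define
\[
\psi_i(z)=z_i,\qquad\lambda_i(x,y)=x-\xi_iy,\qquad\delta_i=(\xi_i,1),
\]
and let $\Delta=\{\delta_1,\ldots,\delta_s\}$. The form $\lambda_j$ vanishes at $\delta_i$ exactly when $j=i$. Hence $P_{\delta_i}(z,z')=z_iz_i'$, which equals $-1$ for some $i$ whenever $z\ne z'$. We thus have a lifting scheme with $E=s$ and $\rho=1$. Its lift has $2^sq^2=8^s$ vertices. Theorem~\ref{thm:lift} gives $\vartheta(G)\le1+s$ and $1/b(G)\le(1+s)/2^s$.
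\end{IEEEproof}

\subsection{Lifts Based on the Hamming Cube}

For the Lov\'asz number to stay bounded, a constant fraction of each vector must be used by every conflicting pair. We therefore start from a base graph whose conflicting vertices are almost antipodal. Graphs of this type are the standard examples with small vector chromatic number and large chromatic number \cite{KMS,FLS}.

\begin{definition}[Near-antipodal graph]
For $0<\eta<1/2$ and a positive integer $D$, let $Q(D,\eta)$ be the graph on $\F_2^D$ in which two words conflict if and only if they agree in at most $\eta D$ coordinates.
\end{definition}

\begin{proposition}\label{prop:cube}
For every $0<\eta<1/2$, there are $0<\kappa<1/2$ and $D_0$ such that $b(Q(D,\eta))\ge2^{\kappa D}$ for all $D\ge D_0$.
\end{proposition}

The proof, given in Appendix~\ref{app:cube}, applies Lemma~\ref{lem:orbit} to cosets of error-correcting codes.

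The sign vectors of two conflicting words in $Q(D,\eta)$ have inner product close to $-D$, but this inner product takes $\lfloor\eta D\rfloor+1$ different values. Lemma~\ref{lem:theta} therefore does not apply to them. We use the lift to add a correction that makes all these values equal. The correction is written in a mixed radix system, and each digit is selected by a direction in a plane of its own. A digit with place value $U$ and radix $M$ adds at most $UM^2$ to $E$. The less significant digits can thus have very large radices, and $O(\log\log D)$ digits suffice.

\begin{theorem}\label{thm:main}
For every $0<\e\le1$, there are $c>0$ and $n_0$ with the following property. For all integers $n\ge n_0$ and $\sigma\ge1$, there is a graph $G$ on $n$ vertices such that
\[
\vartheta(G)\le2+\e\,2^{\sigma-1},\qquad
\beta(G)\ge b(G)\ge n^{c/\Lambda},\qquad
\text{where }\Lambda=\log\Bigl(2+\frac{\log\log n}{\sigma}\Bigr).
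\]
\end{theorem}

\begin{IEEEproof}
Let $\eta=\e/20$, take $\kappa$ and $D_0$ from Proposition~\ref{prop:cube}, and set
\[
D=\Bigl\lfloor\frac{\log n}{9\Lambda}\Bigr\rfloor,\qquad w=\lfloor\eta D\rfloor,\qquad G_0=Q(D,\eta).
\]
Since $1\le\Lambda\le\log(2+\log\log n)$, the integer $D$ tends to infinity with $n$, uniformly in $\sigma$. Choose $n_0$ so that for all $n\ge n_0$ and $\sigma\ge1$,
\begin{equation}\label{eq:large}
D\ge D_0,\qquad w\ge1,\qquad w+1\le2^{D/2},\qquad\kappa D\ge20.
\end{equation}
Let $\ell$ be the least integer with $2^\ell>w$. Then $2\le2^\ell\le2w\le D\le\log n$.

\emph{Step 1 (digits).} Define $0=p_0<p_1<\cdots<p_L=\ell$ by
\[
p_j=\min\{\ell,\ \lfloor3p_{j-1}/2\rfloor+\sigma\},
\]
stopping when $\ell$ is reached. For $j\in[L]$, put
\[
U_j=2^{\ell-p_j},\qquad M_j=2^{p_j-p_{j-1}}.
\]
By grouping its binary digits, every integer $0\le m<2^\ell$ can be written as
\begin{equation}\label{eq:digits}
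m=\sum_{j\in[L]}m_jU_j,\qquad m_j\in\{0,\ldots,M_j-1\}.
\end{equation}

We need two estimates. First, $p_j-2p_{j-1}\le\sigma-p_{j-1}/2$ and $p_{j-1}\ge j-1$. Hence
\begin{equation}\label{eq:weight}
\sum_{j\in[L]}U_jM_j^2=\sum_{j\in[L]}2^{\ell+p_j-2p_{j-1}}
\le2^{\ell+\sigma}\sum_{i\ge0}2^{-i/2}\le\tfrac72\cdot2^{\ell+\sigma}\le7\cdot2^\sigma w.
\end{equation}
Second, if $L\ge2$, then $p_1=\sigma$ and $p_j\ge3p_{j-1}/2$ for $j<L$. This gives $\sigma(3/2)^{L-2}\le p_{L-1}<\ell$. Therefore $L\le2+2\log(1+\ell/\sigma)$, which also holds when $L=1$. Since $\ell\le\log\log n$ and $\Lambda\ge1$,
\begin{equation}\label{eq:stages}
2L+1\le5+4\Lambda\le9\Lambda.
\end{equation}

\emph{Step 2 (the scheme).} Let $q=2^D$ and $W=(\F_q^2)^L$, and write the elements of $W$ as $a=((x_j,y_j),j\in[L])$. Choose distinct $\xi_0,\ldots,\xi_{2^\ell-1}\in\F_q$, which is possible because $2^\ell\le q$. The scheme has one main block, given by
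\[
\psi_0(z)=\bigl((-1)^{z_1},\ldots,(-1)^{z_D}\bigr),\qquad\lambda_0=0.
\]
In addition, for each $j\in[L]$ and $h\in\{0,\ldots,M_j-1\}$, it has a one-dimensional block that does not depend on $z$, given by
\[
\psi_{j,h}(z)=\sqrt{2hU_j},\qquad\lambda_{j,h}(a)=x_j-\xi_hy_j.
\]
For $0\le m\le w$ with digits as in \eqref{eq:digits}, let $\delta_m=((\xi_{m_j},1),j\in[L])$. Set $\Delta=\{\delta_0,\ldots,\delta_w\}$.

The form $\lambda_{j,h}$ vanishes at $\delta_m$ exactly when $h=m_j$. Thus, if $z$ and $z'$ agree in $d$ coordinates,
\[
P_{\delta_m}(z,z')=(2d-D)+\sum_{j\in[L]}2m_jU_j=2(d+m)-D.
\]
If $z$ and $z'$ conflict in $G_0$, then $d\le w$, and the choice $m=w-d$ gives the value $2w-D$. Furthermore, by \eqref{eq:weight},
\[
\|\psi_0(z)\|^2+\sum_{j,h}\psi_{j,h}(z)^2=D+\sum_{j\in[L]}U_jM_j(M_j-1)\le D+7\cdot2^\sigma w.
\]
We have therefore defined a lifting scheme for $G_0$ with
\[
\rho=D-2w,\qquad E=D+7\cdot2^\sigma w.
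\]

\emph{Step 3 (the bounds).} Let $G$ be the lift. As $w\le\e D/20$ and $\rho\ge0.9D$, Theorem~\ref{thm:lift} gives
\[
\vartheta(G)\le1+\frac E\rho=2+\frac{(7\cdot2^\sigma+2)w}{D-2w}\le2+\frac{8\cdot2^\sigma\e}{18}\le2+\e\,2^{\sigma-1}.
\]
By Theorem~\ref{thm:lift}, Proposition~\ref{prop:cube}, and \eqref{eq:large},
\[
\frac1{b(G)}\le2^{-\kappa D}+\frac{w+1}{2^D}\le2^{1-\kappa D}.
\]
Since $\kappa D\ge20$ and $\kappa<1$, it follows that
\[
\log b(G)\ge\kappa D-1\ge0.9\,\kappa(D+1)\ge\frac{\kappa\log n}{10\Lambda}.
\]
This is the required bound, with $c=\kappa/10$.

By \eqref{eq:stages}, the lift has $2^{D(2L+1)}\le n$ vertices. To reach exactly $n$, add vertices that conflict with no other vertex. Assigning them the zero vector in Lemma~\ref{lem:theta} preserves the bound on $\vartheta$. An admissible function for the enlarged graph restricts to one for $G$, so $b$ does not decrease. Proposition~\ref{prop:pm} completes the proof.
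\end{IEEEproof}

Taking $\sigma=1$, we have $\Lambda\le2\log\log\log n$ for large $n$. Together with Example~\ref{ex:two}, this solves the problem stated in Section~\ref{sec:model}.

\begin{corollary}\label{cor:bounded}
For every $\e>0$, there is $c>0$ such that for all large $n$, some graph $G$ on $n$ vertices has $\vartheta(G)\le2+\e$ and $\beta(G)\ge b(G)\ge n^{c/\log\log\log n}$. Consequently, for $k\ge1$, the supremum in \eqref{eq:problem} is finite if and only if $k\le2$.
\end{corollary}

Next, take $\e=1$ and $\sigma=\lfloor\gamma\log\log n\rfloor$ for a fixed $\gamma>0$. For large $n$, we then have $2+2^{\sigma-1}\le(\log n)^\gamma$ and $\Lambda\le\log(2+2/\gamma)$.

\begin{corollary}\label{cor:poly}
There is an absolute constant $c>0$ such that for every $\gamma>0$ and all large $n$, some graph $G$ on $n$ vertices has $\vartheta(G)\le(\log n)^\gamma$ and $\beta(G)\ge b(G)\ge n^{c/\log(2+2/\gamma)}$.
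\end{corollary}

\subsection{Summary of the Separations}

Table~\ref{tab:summary} places these results next to the earlier ones.

\begin{table}[!h]
\centering
\caption{Separations for graphs on $n$ vertices.}\label{tab:summary}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Lov\'asz number & Lower bound on the rate & Codes covered & Reference\\
\hline
$O(1)$ & $n^{\Omega(1)}$ & linear over a fixed $\F_p$ & \cite{Haviv}\\
\hline
$n^{1/2}$ & $n^{0.569}$ & all & \cite{BKL11}\\
\hline
$O(\log n)$ & $\Omega(n^{1/3}/\log n)$ & all & Theorem~\ref{thm:third}\\
\hline
at most $(\log n)^\gamma$ & $n^{\Omega(1)}$ & all & Corollary~\ref{cor:poly}\\
\hline
at most $2+\e$ & $n^{\Omega(1/\log\log\log n)}$ & all & Corollary~\ref{cor:bounded}\\
\hline
\end{tabular}
\end{table}

\section{Consequences for Rank Bounds and Quantum Colorings}\label{sec:other}

All our lower bounds were proved for $b(G)$. They therefore apply to any structure that gives rise to an admissible function. We consider two such structures.

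For a field $\F$, the \emph{fractional Haemers bound} $\mathcal H_f(G;\F)$ is the infimum of $\rank(M)/d$ over all $d\ge1$ and all matrices $M=(M_{uv})_{u,v\in V}$ with $d\times d$ blocks over $\F$ such that $M_{uu}$ is the identity and $M_{uv}=0$ whenever $u$ and $v$ conflict \cite{BC}. Restricting to $d=1$ gives $\minrk_\F(G)$.

For the \emph{commuting quantum chromatic number} $\chi_{qc}$, we use the following result of Paulsen, Severini, Stahlke, Todorov, and Winter \cite{PSSTW}. If $\chi_{qc}(\overline G)=k$, then some unital $C^*$-algebra with a tracial state contains projections $p_{u,i}$, $u\in V$, $i\in[k]$, with
\begin{equation}\label{eq:qc}
\sum_{i\in[k]}p_{u,i}=1\ \text{ for all }u,\qquad p_{u,i}\,p_{v,i}=0\ \text{ whenever $u$ and $v$ conflict}.
\end{equation}

\begin{proposition}\label{prop:other}
For every graph $G$ and every field $\F$, $\mathcal H_f(G;\F)\ge b(G)$ and $\chi_{qc}(\overline G)\ge b(G)$.
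\end{proposition}

The proof is in Appendix~\ref{app:other}. Combining it with Corollary~\ref{cor:bounded} gives the following.

\begin{corollary}
For every $\e>0$, there is $c>0$ such that for all large $n$, some graph $G$ on $n$ vertices has $\vartheta(G)\le2+\e$ and
\[
\chi_{qc}(\overline G)\ge n^{c/\log\log\log n},\qquad
\minrk_\F(G)\ge\mathcal H_f(G;\F)\ge n^{c/\log\log\log n}\quad\text{for every field }\F.
\]
\end{corollary}

\begin{remark}
The Shannon capacity of these graphs is at most $2+\e$ \cite{Lovasz}. Hence neither the broadcast rate nor the best fractional Haemers bound over all fields is bounded by a function of the Shannon capacity.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that a bound on the Lov\'asz number limits the broadcast rate only in the case $\vartheta\le2$. Immediately above this threshold, the broadcast rate can be almost polynomial in the number of messages. The proof uses only Shannon-type inequalities. Its main step is a lift that makes side information useless while giving the graph a short strict vector coloring.

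Two quantitative questions remain open. The first is whether $\vartheta=O(1)$ is compatible with $\beta=n^{\Omega(1)}$. The factor $\log\log\log n$ in Corollary~\ref{cor:bounded} comes from the number of digits in \eqref{eq:digits}, and we do not know whether it can be avoided. The second is the largest possible exponent of $n$ in the ratio $\beta/\vartheta$, which by Theorem~\ref{thm:third} lies between $1/3$ and $1$.

\appendices

\section{Proof of Proposition \ref{prop:pm}}\label{app:pm}

Fix a $(t,r)$ index code. Let the messages $X_u$ be independent and uniform, let $Y$ be the transmitted word, and write $X_S=(X_u,u\in S)$. Define
\[
g(S)=\frac1tH(Y\mid X_{V\setminus S})=\frac1tH(Y,X_{V\setminus S})-|V\setminus S|.
\]
Axiom \eqref{ax:zero} holds because $Y$ is a function of $X_V$. Axiom \eqref{ax:mono} holds because conditioning does not increase entropy. Axiom \eqref{ax:sub} follows from the second expression, since joint entropy is submodular and cardinality is modular. Finally, receiver $u$ recovers $X_u$ from $Y$ and $X_{A_u}$, so
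\[
t\,g(u\mid B_u)=H(Y\mid X_{A_u})-H(Y\mid X_{A_u},X_u)=I(X_u;Y\mid X_{A_u})=t.
\]
Thus $g$ is admissible, and $b(G)\le g(V)=H(Y)/t\le r/t$.

\section{Proof of Proposition \ref{prop:cube}}\label{app:cube}

The argument moves a word within the coordinates on which it agrees with the receiver, using a code of large minimum distance. Alon, Moitra, and Sudakov \cite{AMS} used codes in a similar way to decompose graphs defined by Hamming distance into induced matchings.

We need the Gilbert--Varshamov bound in the following form: for every $d\ge1$, the space $\F_2^d$ has a subspace of dimension at least $d/6$ whose nonzero words all have weight at least $d/4$. Indeed, take a subspace that is maximal with this weight property. Every word is at distance less than $d/4$ from it. A Hamming ball of radius $d/4$ contains at most $2^{h(1/4)d}$ words, where $h$ is the binary entropy function, and $h(1/4)<5/6$.

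Let $g$ be a symmetric optimizer for $Q(D,\eta)$, and put $R=b(Q(D,\eta))$. The translations of $\F_2^D$ are automorphisms of this graph. Let $\zeta(v)$ be the number of zero coordinates of $v$. The vertices that conflict with the zero word form the set
\[
B_0=\{v:\zeta(v)\le\eta D\}.
\]
Let $J\ge1$ be the least integer with $(4/3)^J\eta\ge1$, and define
\[
\mu_j=\max\{g(v\mid B_0):\zeta(v)\le(4/3)^j\eta D\},\qquad0\le j\le J.
\]
Then $\mu_0=0$. The maximum defining $\mu_J$ includes the zero word, so $\mu_J\ge1$ by \eqref{ax:dec}. Put
\[
k=\Bigl\lfloor\frac{\eta D}{6\cdot2^{J-1}}\Bigr\rfloor,\qquad K_j=2^{k2^{J-j}},\quad j\in[J].
\]
We claim that
\begin{equation}\label{eq:recursion}
\mu_j\le\frac R{K_j}+K_j\,\mu_{j-1},\qquad j\in[J].
\end{equation}

Consider a word $v$ with $d=\zeta(v)\le(4/3)^j\eta D$. If $d\le\eta D$, then $g(v\mid B_0)=0$. Otherwise, $\log K_j\le\eta D/6<d/6$. There is then a subspace $C\subseteq\F_2^D$ with exactly $K_j$ elements, supported on the zero coordinates of $v$, whose nonzero words have weight at least $d/4$. Let
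\[
T=\{v+x:x\in C\setminus\{0\}\}.
\]
Lemma~\ref{lem:orbit}, applied to $\{v\}$ and the group $C$, gives $g(v\mid T)\le R/K_j$. Every $v'\in T$ has
\[
\zeta(v')\le\tfrac34d\le(4/3)^{j-1}\eta D,
\]
so \eqref{eq:union} gives $g(T\mid B_0)\le K_j\mu_{j-1}$. By \eqref{eq:triangle}, $g(v\mid B_0)\le R/K_j+K_j\mu_{j-1}$. This proves \eqref{eq:recursion}.

We now show by induction that $\mu_j\le jR/K_j$ for $j\in[J]$. The case $j=1$ follows from $\mu_0=0$. For $j\ge2$, we have $K_{j-1}=K_j^2$, and \eqref{eq:recursion} yields
\[
\mu_j\le\frac R{K_j}+K_j\,\frac{(j-1)R}{K_j^2}=\frac{jR}{K_j}.
\]
In particular, $1\le\mu_J\le JR/2^k$, so $R\ge2^k/J$. Since $J$ depends only on $\eta$, the proposition holds with $\kappa=\eta/(6\cdot2^J)$ and $D_0$ sufficiently large.

\section{Proof of Proposition \ref{prop:other}}\label{app:other}

Let $M$ be a block matrix as in the definition of $\mathcal H_f(G;\F)$. Let $g(S)$ be $1/d$ times the rank of the block columns of $M$ indexed by $S$. Axioms \eqref{ax:zero}--\eqref{ax:sub} are standard properties of rank. Block row $u$ vanishes on the columns indexed by $B_u$, and it is the identity on the $d$ columns indexed by $u$. These $d$ columns are therefore linearly independent modulo those indexed by $B_u$, which gives $g(u\mid B_u)=1$. Hence $b(G)\le\rank(M)/d$.

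Now take projections satisfying \eqref{eq:qc} with $k=\chi_{qc}(\overline G)$. By passing to the Gelfand--Naimark--Segal representation of the tracial state, we may assume that they lie in a von Neumann algebra with a faithful normal tracial state $\tau$. Define
\[
g(S)=\sum_{i\in[k]}\tau(p_{S,i}),\qquad p_{S,i}=\bigvee_{v\in S}p_{v,i}.
\]
Axioms \eqref{ax:zero} and \eqref{ax:mono} are immediate. We have $p_{S\cup T,i}=p_{S,i}\vee p_{T,i}$ and $p_{S\cap T,i}\le p_{S,i}\wedge p_{T,i}$. Axiom \eqref{ax:sub} thus follows from Kaplansky's identity $\tau(p\vee p')+\tau(p\wedge p')=\tau(p)+\tau(p')$. By \eqref{eq:qc}, $p_{u,i}$ is orthogonal to $p_{B_u,i}$, so $g(u\mid B_u)=\sum_i\tau(p_{u,i})=1$. Therefore $g$ is admissible, and $b(G)\le g(V)\le k$.

\end{document}
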